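\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\rm(\roman*)},ref={\rm\roman*}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\logsm}{\textup{log-sm}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\minwt}{minwt}
\DeclareMathOperator{\lcm}{lcm}

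\title{Logarithmic resolution via square roots of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15 (primary), 14A20 (secondary)}
\keywords{Resolution of singularities, weighted blow-up, normal crossings, stack}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abramovich and Quek on functorial logarithmic embedded resolution in characteristic zero. Singularities are measured after extracting square roots of the equations of the boundary divisor, and a parity argument shows that the resulting center is adapted to the boundary. Each parameter of the center is written as an iterated derivative of an equation of the subscheme. A single comparison lemma, applied to these identities, gives the uniqueness of the center, the semicontinuity and functoriality of the invariant, and its improvement under blowing up.
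\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\kk$ has characteristic zero, and ambient stacks are of finite type over $\kk$.

\subsection{Weighted techniques for logarithmic resolution}

Abramovich--Temkin--W{\l}odarczyk \cite{ATW24} and McQuillan \cite{McQ20} discovered that a singular variety can be resolved by repeating one operation, a stack-theoretic weighted blow-up of its most singular locus. Unlike Hironaka's resolution \cite{Hir64}, theirs need not produce a normal crossings exceptional divisor. Abramovich and Quek \cite{AQ24} recovered this property, with smooth ambient spaces, by means of multi-weighted blow-ups. Their proof rests on Quek's toroidal resolution \cite{Que22} and on Satriano's canonical Artin stacks \cite{Sat13}.

It has since turned out that weighted blow-ups suffice. W{\l}odarczyk \cite{Wlo22} proves this with coefficient constructions for rational Rees algebras and an invariant whose entries distinguish free parameters from divisorial ones; see \cite{Wlo26} for the quasi-excellent case. Abramovich--Belotto da Silva--Quek--Temkin--W{\l}odarczyk \cite{ABQTW25} deduce it from the results of both \cite{ATW24} and \cite{Que22}. In the absence of a boundary, the construction of the center has been reworked by Temkin \cite{Tem25}, and by Brais \cite{Bra25}, who avoids coefficient ideals.

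The purpose of this paper is to prove the main theorem of \cite{AQ24} from scratch, with less apparatus than any of these logarithmic proofs.

\subsubsection{Ambient spaces}\label{X:ambient}
We keep the terminology of \cite{AQ24}. A \emph{smooth, toroidal} Artin stack is a smooth Artin stack $Y$ with a normal crossings divisor $E$, possibly empty, which we call the \emph{boundary}. It is \emph{strict toroidal} if $E$ has simple normal crossings (snc), that is, if $E$ is moreover a union of smooth divisors. A smooth morphism is \emph{strict} if the boundary of its source is the preimage of the boundary of its target. An \emph{atlas} of $Y$ is a strict, smooth surjection from a scheme of finite type with snc boundary. A \emph{point} of a scheme always means a closed point.

A closed substack $X\subset Y$ inherits the logarithmic structure of $Y$. The definition of logarithmic regularity \cite[Definition 2.1]{Kat94} then says that $X$ is \emph{toroidal} exactly where it is smooth and transverse to $E$. On an atlas, this means that $X$ is cut out by some members of a regular system of parameters, and the components of $E$ by others. This open locus is denoted by $X^{\logsm}$, and $X$ is \emph{generically toroidal} if the locus is dense.

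\subsection{Main statements}

The following is \cite[Theorem A]{AQ24}, with the additional information that the blow-ups are weighted.

\begin{thmx}[Logarithmic embedded resolution]\label{T:main}
Let $Y$ be a smooth, toroidal Artin stack, and let $X\subset Y$ be a closed substack which is reduced and generically toroidal. There is a canonical sequence of weighted, and in particular multi-weighted, blow-ups
\[
\Pi\colon Y_N\xrightarrow{\pi_N}Y_{N-1}\longrightarrow\dotsb\xrightarrow{\pi_1}Y_0=Y
\]
with the following properties, where $X_i\subset Y_i$ denotes the proper transform of $X$.
\begin{enumerate}
\item The stacks $Y_i$ and $X_N$ are smooth and toroidal.
\item Over $X^{\logsm}$, the morphism $\Pi$ is an isomorphism.
\item The reduced preimage of $X\smallsetminus X^{\logsm}$ in $X_N$ is a snc divisor.
\item Every $\pi_i$ is birational, surjective and universally closed. It is the composite of a good moduli space $Y_i\to\bY_i$ relative to $Y_{i-1}$ and a schematic blow-up $\bY_i\to Y_{i-1}$, with $\bY_i$ normal.
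\end{enumerate}
The sequence commutes with strict, smooth morphisms, surjective or not, once blow-ups with empty center are deleted. When $Y$ is strict toroidal, $X_N$ is strict toroidal as well.
\end{thmx}

To each point $p$ of $X$ on an atlas we attach a non-increasing sequence $\wt_p$ of non-negative rational numbers. Such sequences are padded with zeros and ordered lexicographically. \emph{Smaller values indicate worse singularities.} Let $\minwt(X\subset Y)$ be the least value taken at a non-toroidal point. Theorem~\ref{T:main} comes from iterating the next statement.

\begin{thmx}\label{T:step}
Let $X\subset Y$ be as in Theorem~\ref{T:main}, with $X$ not toroidal. The locus $Z$ where $\wt=\minwt(X\subset Y)$ is closed and disjoint from $X^{\logsm}$. There is a canonical weighted blow-up $\pi\colon Y'\to Y$, with proper transform $X'$, such that:
\begin{enumerate}
\item $Y'$ is smooth and toroidal, and $X'$ is reduced and generically toroidal;
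\item either $X'$ is toroidal or $\minwt(X'\subset Y')>\minwt(X\subset Y)$;
\item $\pi$ is a strict isomorphism over $Y\smallsetminus Z$;
\item $\pi$ has the properties listed in Theorem~\ref{T:main}{\rm(iv)}.
\end{enumerate}
The formation of $\pi$ commutes with every strict, smooth morphism whose image meets $Z$.
\end{thmx}

\subsection{The method and its sources}

Two devices shorten the proof.

The first is to work on the cover on which each boundary coordinate is a square, and to forget the boundary there. The construction of the center respects the signs of the square roots, so the center descends and is adapted to $E$. This replaces the logarithmic differential operators and monomial saturations of \cite{Que22,AQ24,ABQTW25}, and the two kinds of entries in the invariant of \cite{Wlo22}. We have not seen this device in the literature.

The second is to retain from the construction only one identity for each parameter, namely \eqref{E:good}. These identities hold on a whole open set, and they survive smooth pull-back and blowing up. Lemma~\ref{L:comparison} therefore applies to the original space, to its smooth covers and to its blow-up alike. We need no coefficient ideals or algebras and no restriction to hypersurfaces.

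The other ideas are borrowed, although we prove what we use. The description of the center as an extremal admissible one is from \cite{ATW24,McQ20}, and the invariant goes back to \cite{BM97}. For $E=\emptyset$, the non-zero entries of $\wt_p$ are the reciprocals of those of the invariant in \cite{ATW24}. Apart from its parity step, the proof of Lemma~\ref{L:existence} is the first method of Brais \cite{Bra25}. From W{\l}odarczyk \cite{Wlo22} we take Lemma~\ref{L:replacement}, the principle that a competing center must contain the constructed parameters, and the idea of reading the improvement off the spectrum of the extended Rees algebra; for this presentation of a weighted blow-up see also \cite{QR}. The rescaling of derivations in Lemma~\ref{L:transform} is a form of Giraud's lemma, recalled in \cite{ABQTW25}. That paper also uses symmetry under a torus to show that the center of a monomial ideal is monomial.

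Besides standard commutative algebra and descent, we use only two basic facts about good moduli spaces. They are quoted in the proof of Lemma~\ref{L:blow-up}.

\section{Weighted centers: Local aspects}

In this section and the next, $Y$ is a smooth scheme with snc boundary $E$, and $X\subset Y$ is any closed subscheme, with ideal $I$.

\subsection{Monomial filtrations}

For functions $y=(y_1,\dotsc,y_n)$ and $u\in\QQ_{\geq0}^n$, consider the ideals
\[
F_a(y;u):=(y^\alpha : u\cdot\alpha\geq a),\qquad a\in\QQ.
\]
Suppose that $y$ is a regular system of parameters at a point $q$ of a smooth scheme, and work in the local ring at $q$. Since $\kappa(q)/\kk$ is finite and separable, the $dy_i$ form a basis of the differentials, and the dual derivations act termwise on Taylor series in the completion $\kappa(q)[[y]]$. By faithful flatness, $f\in F_a(y;u)$ if and only if $u\cdot\alpha\geq a$ for every monomial $y^\alpha$ in the Taylor series of $f$. In particular,
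\begin{equation}\label{E:derivative}
\frac{\partial}{\partial y_i}F_a(y;u)\subset F_{a-u_i}(y;u).
\end{equation}

\begin{lemma}[Replacement]\label{L:replacement}
Let $g\in F_{u_j}(y;u)$ satisfy $g(q)=0$ and $(\partial g/\partial y_j)(q)\neq0$. Replacing $y_j$ by $g$ gives a regular system of parameters $y'$ with $F_a(y';u)=F_a(y;u)$ for all $a$.
\end{lemma}

\begin{proof}
Clearly $y'$ is a regular system of parameters and $F_a(y';u)\subset F_a(y;u)$. After adding $\mathfrak m_q^r$, these two ideals have the same colength, namely the number of $\alpha$ with $|\alpha|<r$ and $u\cdot\alpha<a$. So they agree modulo every $\mathfrak m_q^r$, and they are equal by Krull's intersection theorem.
\end{proof}

\subsection{Centers, charts and square-root covers}

\begin{definition}[Centers]\label{D:center}
A \emph{center at a point $q\in Y$} consists of a regular system of parameters $y$ at $q$, which includes an equation for each component of $E$ through $q$, and a rational \emph{weight vector} $u_1\geq\dotsb\geq u_n\geq0$. Put $e_i=2$ if $y_i$ is one of these equations, and $e_i=1$ otherwise. The \emph{filtration} of the center is
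\[
G_a:=F_a(y;e_1u_1,\dotsc,e_nu_n)\subset\sO_{Y,q}.
\]
The center is \emph{admissible} if $I_q\subset G_1$.
\end{definition}

Thus, for a boundary parameter, $u_i$ is the weight of its square root.

\begin{definition}[Charts]
A \emph{chart} is an affine open $U\subset Y$, with an \'etale morphism $x\colon U\to\Aff^n$ and numbers $e_i\in\{1,2\}$, such that $E\cap U=V(\prod_{e_i=2}x_i)$. It is \emph{centered at $p$} if all the $x_i$ vanish at $p$. Its \emph{square-root cover} is
\[
\widetilde U:=\Spec\sO(U)[z_1,\dotsc,z_n]/(z_1^{e_1}-x_1,\dotsc,z_n^{e_n}-x_n).
\]
A \emph{weighted chart} is a chart with a rational weight vector $w_1\geq\dotsb\geq w_n\geq0$. We always write $k$ for the number of non-zero $w_i$. The \emph{support} of a weighted chart is $V(x_1,\dotsc,x_k)$, and its \emph{filtration} is $F_a:=F_a(x;e_1w_1,\dotsc,e_nw_n)\subset\sO_U$.
\end{definition}

The morphism $z\colon\widetilde U\to\Aff^n$ is a base change of $x$. Hence $\widetilde U$ is smooth, with \'etale coordinates $z$.

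Off the support, every $F_a$ is the unit ideal. At a point $q$ of the support, complete $x_1,\dotsc,x_k$ to parameters as in Definition~\ref{D:center}. This gives a center at $q$ with weight vector $w$ and filtration $(F_a)_q$.

\subsubsection{Lifting a center}\label{X:lift}
Let $(y,u)$ be any center at a point $q$ of a chart $U$, and let $\tilde q\in\widetilde U$ lie over $q$. Multiplying parameters by units does not change $G_\bullet$, so we may assume that each boundary parameter $y_i$ is one of the coordinates $x_l$. Put $\tilde y_i:=z_l$ in that case, and $\tilde y_i:=y_i$ for the other parameters. Near $q$, the cover extracts square roots of these boundary parameters and of some units. Therefore $\tilde y$ is a regular system of parameters at $\tilde q$, and Taylor series pull back by substituting $\tilde y_i^2$ for each boundary parameter $y_i$. It follows that
\begin{equation}\label{E:contract}
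G_a=\sO_{Y,q}\cap F_a(\tilde y;u).
\end{equation}

\subsection{The blow-up of a weighted chart}\label{S:blow-up}

Fix a weighted chart $U$. Let $\ell$ be the least common denominator of the $w_i$, and put $m_i:=\ell e_iw_i$. With $s$ of degree $-1$, set
\begin{equation}\label{E:rees}
R:=\bigoplus_{d\in\ZZ}F_{d/\ell}(U)\,s^{-d}\subset\sO(U)[s^{\pm1}],\qquad B:=\Spec R.
\end{equation}
For $U=\Aff^n$, the ring $R$ is the polynomial ring in $s$ and the elements $x_i':=s^{-m_i}x_i$. By flatness, $B=U\times_{\Aff^n}\Aff^{n+1}$ in general. We give $B$ the boundary $V(s\prod_{e_i=2}x_i')$. Then $B$ is itself a weighted chart, with coordinates $(x_1',\dotsc,x_n',s)$ and weight vector $(w,0)$.

The elements of positive degree generate the ideal $(x_1',\dotsc,x_k')$ of the support of $B$. Let $B_+$ be the complement of this support. The \emph{weighted blow-up} of $U$ is
\[
U':=[B_+/\Gm]\longrightarrow U.
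\]
It is smooth and toroidal. It is an isomorphism off the support of $U$, and the reduced preimage of that support is the smooth divisor $V(s)$.

For $k\geq2$, it is the pull-back along $x$ of the multi-weighted blow-up $\mathscr Bl_{\mathfrak a,b}\Aff^n$ of \cite[Definition 2.5]{AQ24}, where
\[
\mathfrak a=\bigl(x_1^{M/m_1},\dotsc,x_k^{M/m_k}\bigr),\qquad M=\lcm(m_1,\dotsc,m_k),\qquad b=\gcd(m_1,\dotsc,m_k).
\]
Indeed, the normal fan of $\mathfrak a$ is the star subdivision of the orthant at $(m_1,\dotsc,m_n)$, so that stack is by definition $[(\Aff^{n+1}\smallsetminus V(x_1',\dotsc,x_k'))/\Gm]$.

\begin{lemma}\label{L:blow-up}
Assume $k\geq1$.
\begin{enumerate}
\item\label{L:bu-atlas} The stack $U'$ has an \'etale atlas of dimension $n$.
\item\label{L:bu-gms} The scheme $\Proj R_{\geq0}$ is normal and is a good moduli space of $U'$. For all sufficiently divisible $d$, it is the blow-up of $U$ along $F_{d/\ell}$.
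\item\label{L:bu-closed} The morphism $U'\to U$ is birational, surjective and universally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\leq k$, the action map $\Gm\times V(x_i'-1)\to\Spec R[1/x_i']$ is a base change of the $m_i$-th power map of $\Gm$, so it is \'etale and surjective. The slices $V(x_i'-1)$ therefore form the atlas in (i).

For a $\ZZ$-graded $\kk$-algebra $A$, the morphism $[\Spec A/\Gm]\to\Spec A_0$ is a good moduli space; and good moduli space morphisms are surjective and universally closed \cite[Theorems 13.2 and 4.16]{Alp13}. Apply this to $A=R[1/x_i']$ for $i\leq k$. The schemes $\Spec A_0$ cover $\Proj R_{\geq0}$, and they are normal because $A$ is. The algebra $R_{\geq0}$ is generated by the finitely many $x_is^{-d}$ with $1\leq d\leq m_i$, so its sufficiently divisible Veronese subalgebras are generated in degree one. This proves (ii). Part (iii) follows, since the support is nowhere dense in $U$ and $V(s)$ is nowhere dense in $B_+$.
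\end{proof}

\section{Weighted centers: Canonical aspects}

\subsection{Good charts}

We say that a $\kk$-derivation of $\sO(\widetilde U)$ has \emph{level $i$} if it annihilates $z_1,\dotsc,z_{i-1}$. Every derivation has level $1$.

\begin{definition}
A weighted chart is \emph{good} for $X$ if $I|_U\subset F_1$ and, for each $j\leq k$, there is an identity
\begin{equation}\label{E:good}
z_j=\delta_1\dotsm\delta_rf\qquad\text{with}\qquad w_{i_1}+\dotsb+w_{i_r}=1-w_j,
\end{equation}
where $f\in I(U)$, $r\geq0$, and $\delta_\nu$ is a derivation of level $i_\nu\leq j$. All these data may depend on $j$.
\end{definition}

The next three lemmas are the heart of the paper. They say that good charts exist, that they are optimal, and that they persist under blowing up.

\begin{lemma}[Existence]\label{L:existence}
Every point $p\in X$ has a good chart centered at $p$.
\end{lemma}

\begin{proof}
Start with any chart centered at $p$. Let $\tilde p\in\widetilde U$ be the point over $p$, and put $w_0:=1$. We modify the coordinates one at a time, shrinking $U$ as needed. Suppose that $w_1\geq\dotsb\geq w_{j-1}>0$ have been chosen, that \eqref{E:good} holds for $z_1,\dotsc,z_{j-1}$, and that the center at $p$ with parameters $x$ and weight vector
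\[
w(t):=(w_1,\dotsc,w_{j-1},t,\dotsc,t)
\]
is admissible for $t=w_{j-1}$. For $j=1$, this just says that $p\in X$.

By \eqref{E:contract}, admissibility means that $w(t)\cdot\alpha\geq1$ for every monomial $z^\alpha$ in the Taylor series at $\tilde p$ of an element of $I(U)$. It suffices to test the exponents which are minimal for the componentwise order, and there are finitely many by Dickson's lemma. Hence there is a least admissible value $t\geq0$. It is rational and at most $w_{j-1}$. If $t=0$, as happens at the latest when $j=n+1$, we obtain a good chart with weight vector $w(0)$ after shrinking $U$.

Otherwise put $w_j:=t$. By minimality, some $f\in I(U)$ contains a monomial $z^\alpha$ with $w(t)\cdot\alpha=1$ which involves one of $z_j,\dotsc,z_n$. Renumber these coordinates so that $z^\alpha=z_jz^\beta$, and set
\[
g:=(\partial/\partial z)^\beta f\in\sO(\widetilde U).
\]
Since $w(t)\cdot\beta=1-w_j$, formula \eqref{E:derivative} gives $g\in F_{w_j}(z;w(t))$ at $\tilde p$, and in particular $g(\tilde p)=0$. Since the characteristic is zero, $(\partial g/\partial z_j)(\tilde p)\neq0$.

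We now check that replacing $z_j$ by $g$ comes from a change of chart. For each $i$ with $e_i=2$, the function $f$ is even in $z_i$, so $\alpha_i$ is even. Consequently $g$ is even in each such $z_i$ with $i\neq j$, and it is odd in $z_j$ if $e_j=2$. The ring $\sO(\widetilde U)$ is free over $\sO(U)$ on the squarefree monomials in these square roots. Therefore:
\begin{itemize}
\item if $e_j=1$, then $g\in\sO(U)$;
\item if $e_j=2$, then $g=hz_j$ with $h\in\sO(U)$ and $h(p)\neq0$, so that $g^2=h^2x_j$.
\end{itemize}
In both cases, replacing $x_j$ by $g^{e_j}$ gives a chart centered at $p$ with the same square-root cover, on which $g$ takes the place of $z_j$.

By Lemma~\ref{L:replacement} and \eqref{E:contract}, the vector $w(t)$ is still admissible. The identities for $z_1,\dotsc,z_{j-1}$ are unaffected, since their levels refer to none of the later coordinates. Finally, the definition of $g$ is an identity \eqref{E:good} for the new $z_j$, because each old derivation $\partial/\partial z_i$ has level $\min(i,j)$. This completes the inductive step.
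\end{proof}

\begin{lemma}[Comparison]\label{L:comparison}
Let $U$ be a good chart with weight vector $w$. Let $(y,u)$ be an admissible center at any point $q\in U$, and suppose that $u\leq w$. Then $u=w$, the point $q$ lies in the support of $U$, and the filtration of $(y,u)$ is $(F_\bullet)_q$.
\end{lemma}

\begin{proof}
Lift the center as in Section~\ref{X:lift}, and put $\widetilde G_a:=F_a(\tilde y;u)$. We show by induction on $j\leq k$ that $u_j=w_j$, and that we can arrange $\tilde y_j=z_j$ without changing $\widetilde G_\bullet$ or the earlier parameters.

Assume this for the indices less than $j$. Then $u_j\leq w_j$. A derivation of level $i\leq j$ annihilates $\tilde y_1,\dotsc,\tilde y_{i-1}$, so it is a combination of the $\partial/\partial\tilde y_l$ with $l\geq i$. For these indices $u_l\leq u_i\leq w_i$, so by \eqref{E:derivative} the derivation maps $\widetilde G_a$ into $\widetilde G_{a-w_i}$. Since $I_q\subset\widetilde G_1$, the identity \eqref{E:good} yields
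\[
z_j\in\widetilde G_{w_j}.
\]
In particular $z_j(\tilde q)=0$. The differentials $dz_1,\dotsc,dz_j$ are independent at $\tilde q$, so the linear part of $z_j$ involves some $\tilde y_l$ with $l\geq j$. Hence
\[
w_j\leq u_l\leq u_j\leq w_j,
\]
and these numbers are equal. Interchange $\tilde y_l$ and $\tilde y_j$, and replace $\tilde y_j$ by $z_j$ using Lemma~\ref{L:replacement}. This completes the induction.

Now $u$ and $w$ agree in their first $k$ entries, and $u\leq w$ forces the remaining entries of $u$ to vanish. Thus $u=w$, the functions $z_1,\dotsc,z_k$ vanish at $\tilde q$, and $\widetilde G_a=F_a(z;w)$. Apply \eqref{E:contract} to both centers to conclude.
\end{proof}

Let $B$ be as in Section~\ref{S:blow-up}. We have $B\smallsetminus V(s)=U\times\Gm$, and we write $X_B\subset B$ for the schematic closure of $(X\cap U)\times\Gm$. Then $[(X_B\cap B_+)/\Gm]$ is the proper transform of $X\cap U$ in $U'$.

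\begin{lemma}[Persistence]\label{L:transform}
If $U$ is a good chart for $X$, then $B$ is a good chart for $X_B$.
\end{lemma}

\begin{proof}
The ideal of $X_B$ is $I_B=R\cap I(U)[s^{\pm1}]$. It is spanned by the elements $fs^{-d}$ with $f\in I(U)\cap F_{d/\ell}(U)$. Such an $f$ lies in $F_{\max(1,d/\ell)}$. So $fs^{-d}$ is an $\sO(U)$-linear combination of monomials $(x')^\alpha s^{m\cdot\alpha-d}$ with $m\cdot\alpha\geq\max(\ell,d)$. These have weight at least $1$ on $B$, which proves the required inclusion. Note also that $s^{-\ell}f\in I_B$ for every $f\in I(U)$.

The square-root cover $\widetilde B$ has coordinates $z_1',\dotsc,z_n',\sigma$, with $(z_i')^{e_i}=x_i'$ and $\sigma^2=s$. The formulas
\[
z_i=\sigma^{2\ell w_i}z_i'
\]
define a morphism $\widetilde B\to\widetilde U$ and identify $\widetilde B\smallsetminus V(\sigma)$ with $\widetilde U\times\Gm$. Given a derivation $\delta$ of level $i$ on $\widetilde U$, extend it by $\delta\sigma=0$ and put $\delta':=\sigma^{2\ell w_i}\delta$. The function
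\[
\delta'(z_l')=\sigma^{2\ell(w_i-w_l)}\,\delta(z_l)
\]
is zero for $l<i$, and it is regular on $\widetilde B$ for $l\geq i$. Thus $\delta'$ is a derivation of level $i$ on $\widetilde B$. The identity \eqref{E:good} becomes
\[
\delta_1'\dotsm\delta_r'(s^{-\ell}f)=\sigma^{2\ell(1-w_j)-2\ell}z_j=z_j'.\qedhere
\]
\end{proof}

\subsection{The invariant}

\begin{definition}
For a point $p\in X$, let $\wt_p$ be the least weight vector of an admissible center at $p$. The filtration of an admissible center with this weight vector is the \emph{canonical filtration} at $p$.
\end{definition}

By Lemmas~\ref{L:existence} and~\ref{L:comparison}, the least vector exists and the canonical filtration is unique. The definition mentions neither charts nor covers, so it involves no choices.

\begin{proposition}\label{P:wt}
The invariant has the following properties.
\begin{enumerate}
\item\label{P:wt-chart} On a good chart $U$ with weight vector $w$, we have $\wt_q\geq w$ for all $q\in X\cap U$. Equality holds exactly on the support, and there the canonical filtration is $(F_\bullet)_q$.
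\item\label{P:wt-smooth} The invariant and the canonical filtration commute with strict, smooth morphisms.
\item\label{P:wt-toroidal} The scheme $X$ is toroidal at $p$ if and only if every non-zero entry of $\wt_p$ is $1$.
\item\label{P:wt-acc} For fixed $n$, the values of $\wt$ on all ambient schemes of dimension at most $n$ contain no infinite strictly increasing sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The support lies in $X$ because $I|_U\subset F_1$, and the chart defines an admissible center at each of its points. The rest is Lemma~\ref{L:comparison}.

(ii) Pull back the coordinates of a good chart. Locally they can be completed to a chart by further coordinates with $e_i=1$ and $w_i=0$. A derivation $\sum g_l\,\partial/\partial z_l$ lifts to the new square-root cover by the same formula, and it keeps its level. So the new chart is good, and (i) applies.

(iii) If $X$ is toroidal at $p$, there is a chart centered at $p$ in which $I=(x_1,\dotsc,x_k)$ and $e_1=\dotsb=e_k=1$. It is good for the weights $w_1=\dotsb=w_k=1$, with $r=0$ in \eqref{E:good}. Conversely, take a good chart centered at $p$ with $w_1=\dotsb=w_k=1$. Then $r=0$ in \eqref{E:good}, so $z_j\in I(U)$ for $j\leq k$. In particular $z_j$ is a function on $U$, so $e_j=1$. Hence $I|_U=F_1=(x_1,\dotsc,x_k)$, and $X$ is toroidal at $p$.

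(iv) By \eqref{E:good}, a non-zero entry $w_j$ has the form
\[
w_j=\frac{1-c_1w_1-\dotsb-c_{j-1}w_{j-1}}{c_j}
\]
with integers $c_i\geq0$ and $c_j\geq1$. For fixed $w_1,\dotsc,w_{j-1}>0$ there are only finitely many positive numerators, so $w_j$ cannot increase infinitely often. In a non-decreasing sequence of values, the $n$ entries therefore become constant one after another.
\end{proof}

\section{Logarithmic resolution via weighted blow-ups}

\subsection{The global center and its blow-up}\label{S:global}

Let $X\subset Y$ be as in Theorem~\ref{T:step}. Choose an atlas $W\to Y$, and let $S\subset W$ be the preimage of $X\smallsetminus X^{\logsm}$. By Lemma~\ref{L:existence}, we can cover $W$ by $W\smallsetminus S$ and finitely many good charts centered at points of $S$. Let $w$ be the least of their weight vectors. By Proposition~\ref{P:wt}\eqref{P:wt-chart}, it is the minimum of $\wt$ on $S$. By Proposition~\ref{P:wt}\eqref{P:wt-smooth}, it does not depend on the atlas. This is $\minwt(X\subset Y)$.

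Call a chart in this cover \emph{critical} if its weight vector is $w$. Define $J_a:=F_a$ on the critical charts, and $J_a:=\sO$ on the other members of the cover. By Proposition~\ref{P:wt}\eqref{P:wt-chart} and~\eqref{P:wt-toroidal}, on every member of the cover the stalks are
\begin{equation}\label{E:stalks}
(J_\bullet)_q=\begin{cases}
\text{the canonical filtration at $q$}&\text{if $q$ lies over $X$ and $\wt_q=w$,}\\
\sO_{W,q}&\text{otherwise.}
\end{cases}
\end{equation}
Hence these ideals glue on $W$. By Proposition~\ref{P:wt}\eqref{P:wt-smooth}, the description \eqref{E:stalks} is stable under strict, smooth pull-back. The two pull-backs of $J_a$ to $W\times_YW$ therefore agree, and $J_a$ descends to an ideal on $Y$.

The locus $Z$ of Theorem~\ref{T:step} is $V(J_1)_{\mathrm{red}}$, so it is closed. It misses $X^{\logsm}$ by Proposition~\ref{P:wt}\eqref{P:wt-toroidal}, so it is nowhere dense in $X$. Near $Z$, the stack $X$ is nowhere dense in $Y$, because $X$ is toroidal along any component of $Y$ that it contains. Thus $Z$ has codimension $k\geq2$.

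Let $\ell$ be the least common denominator of the entries of $w$. Define
\[
\mathscr R:=\bigoplus_{d\in\ZZ}J_{d/\ell}\,s^{-d},\qquad
\pi\colon Y':=\bigl[\bigl(\Spec_Y\mathscr R\smallsetminus V(\mathscr R_{>0})\bigr)/\Gm\bigr]\longrightarrow Y.
\]
Let the boundary $E'$ be the reduced preimage of $E\cup Z$, and let $X'$ be the schematic closure of $\pi^{-1}(X\smallsetminus Z)$. Over a critical chart, this is the weighted blow-up of Section~\ref{S:blow-up}, with the boundary given there. Over the other members of the cover, it is an isomorphism.

\subsection{Proofs of Theorems~\ref{T:main} and~\ref{T:step}}

\begin{proof}[Proof of Theorem~\ref{T:step}]
Take $\pi$ as in Section~\ref{S:global}. Its local description shows that $Y'$ is smooth and toroidal, and gives (iii). The stack $X'$ is the schematic closure of a copy of $X\smallsetminus Z$, so it is reduced and generically toroidal. This proves (i). Part (iv) follows from Lemma~\ref{L:blow-up}, with $\bY':=\Proj_Y\mathscr R_{\geq0}$ and with one integer $d$ chosen for the finitely many critical charts.

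For (ii), let $U$ be a critical chart. By Lemma~\ref{L:transform}, $B$ is a good chart for $X_B$ with weight vector $(w,0)$. By definition, $B_+$ is the complement of its support. Proposition~\ref{P:wt}\eqref{P:wt-chart} therefore gives $\wt>w$ at every point of $X_B\cap B_+$. On the other members of the cover nothing has changed, and $\wt>w$ at their non-toroidal points. Together with the schemes $B_+$, these members form an atlas of $Y'$. This proves (ii).

Finally, consider a strict, smooth morphism to $Y$ whose image meets $Z$. By Proposition~\ref{P:wt}\eqref{P:wt-smooth} and~\eqref{P:wt-toroidal}, the pulled-back pair has the same minimum $w$, and hence the same $\ell$. By \eqref{E:stalks}, its ideals $J_a$ are the pull-backs of those on $Y$. The formation of $Y'$, $E'$ and $X'$ from these ideals commutes with smooth base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
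Apply Theorem~\ref{T:step} to $X_i\subset Y_i$ for as long as $X_i$ is not toroidal. Write $Z_i\subset Y_i$ for the locus blown up and $E_i$ for the boundary. If $Y$ has an atlas of dimension at most $n$, then so has every $Y_i$, by Lemma~\ref{L:blow-up}\eqref{L:bu-atlas}. The vectors $\minwt(X_i\subset Y_i)$ increase strictly, so the process stops by Proposition~\ref{P:wt}\eqref{P:wt-acc}. The last transform $X_N$ is smooth and transverse to $E_N$. This proves (i) and (iv).

Put $T:=X\smallsetminus X^{\logsm}$. If $Y_i\to Y$ is a strict isomorphism over $Y\smallsetminus T$, then $X_i$ is toroidal there. So $Z_i$ maps into $T$, and $Y_{i+1}\to Y$ is again a strict isomorphism over $Y\smallsetminus T$. This proves (ii) by induction.

For (iii), we first observe the following about a single step. If $D\subset E$ is a union of smooth divisors, possibly empty, then so is the reduced preimage of $D\cup Z$. Indeed, the exceptional divisor is locally $V(s)$, and a smooth divisor in $E$ is locally some $V(x_i)$, with proper transform $V(x_i')$.

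Let $D_N\subset E_N$ be the reduced union of the preimages of all the $Z_i$. By the observation, it is a union of smooth divisors, and it maps into $T$. On its complement, $\Pi$ is a strict open immersion under which $X$ pulls back to the toroidal stack $X_N\smallsetminus D_N$. Hence the reduced preimage of $T$ in $X_N$ is $D_N\cap X_N$. This is a snc divisor because $X_N$ is transverse to $E_N$. If $E$ is snc, the same observation shows that $E_N$ is snc, and so is $E_N\cap X_N$.

It remains to prove functoriality. Pull the sequence back along a strict, smooth morphism. By Theorem~\ref{T:step}, each step becomes the canonical blow-up of the pulled-back pair if the preimage of $Z_i$ is non-empty, and a strict isomorphism otherwise. The pull-back of $X_N$ is toroidal. After deleting the steps with empty center, we therefore obtain the whole canonical sequence of the pulled-back pair.
\end{proof}

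\section{Examples and concluding remarks}

\subsection{Examples}

\begin{example}[The role of the square roots]
Let $X=V(y-x^2)\subset\Aff^2$ and $E=V(y)$. Without the factors $e_i$ in Definition~\ref{D:center}, the least weight vector would be $(1,\frac12)$ at the origin and $(1,0)$ elsewhere. The point of tangency would then rank as better than the toroidal points.

On the cover $y=z^2$, the curve becomes the node $z^2=x^2$, and $\wt_0=(\frac12,\frac12)$. The blow-up is $x=sx'$, $y=s^2y'$. On the proper transform $y'=x'^2$ in $B_+$, both $x'$ and $y'$ are invertible, so it is transverse to the boundary $V(sy')$.
\end{example}

\begin{example}
Let $f=x^2+y^2t+t^3$ and $E=V(t)$, as in one of the examples of \cite[Section 5.1]{AQ24}. On the cover $t=z^2$, we have $f=x^2+y^2z^2+z^6$ and
\[
x=\tfrac12\,\partial_xf,\qquad y=\tfrac14\,\partial_y\partial_z^2f,\qquad z=\tfrac14\,\partial_y^2\partial_zf.
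\]
So $\Aff^3$ is a good chart with $w=(\frac12,\frac14,\frac14)$. Here $\ell=4$ and $m=(2,1,2)$, and the proper transform is
\[
x'^2+y'^2t'+s^2t'^3=0.
\]
Its non-toroidal points in $B_+$ form two disjoint loci, $V(x',t')$ and $V(x',y',s)$. The invariant is $(\frac12,\frac12,0)$ on the first and $(\frac12,\frac12,\frac14)$ on the second. Both values exceed $w$.
\end{example}

\subsection{Remarks on the two algorithms}

Our invariant and centers differ from those of \cite{AQ24}. Theorem~\ref{T:step} is thus the analogue, for $\wt$, of \cite[Theorem B]{AQ24}, which concerns Quek's invariant. We make no claim about the features of their particular algorithm that lie outside Theorem~\ref{T:main}, such as the resolution of Newton non-degenerate hypersurfaces in one step. On the other hand, our sequence creates no new stabilizers of positive dimension: by Lemma~\ref{L:blow-up}\eqref{L:bu-atlas}, if $Y$ is a Deligne--Mumford stack, then so is every $Y_i$.

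\end{document}
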